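\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\assumption}[1]{\par\vspace{3mm}\noindent
\fbox{\parbox{0.97\textwidth}{#1}}\par\vspace{3mm}}

\begin{document}

\title{\bf The Chen--Chv\'atal conjecture holds\\ in the plane with the $L_1$ metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Euclidean plane, $n$ points that are not all on one line determine at least $n$ lines. Chen and Chv\'atal conjectured that this remains true in every finite metric space, once lines are defined by metric betweenness.

We prove the conjecture for all finite subsets of the plane with the $L_1$ metric, where the previous lower bound was $\lceil n/2\rceil$. The bound $n$ is tight, and we show that only near-pencils attain it. Both statements carry over to the plane with the $L_\infty$ metric.
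\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting lines in metric spaces}

If $n$ points of the Euclidean plane do not lie on a common line, then at least $n$ lines pass through two or more of them. This follows from a combinatorial theorem of de Bruijn and Erd\H{o}s~\cite{dBE}. In the Euclidean plane, the only configuration with exactly $n$ lines is the {\em near-pencil}: one line contains all the points but one, and the other $n-1$ lines have two points each.

The statement makes sense in any metric space $(X,\rho)$. Following Menger~\cite{Menger}, we say that $v$ is {\em between} $u$ and $w$ if the three points are distinct and
\[
\rho(u,v)+\rho(v,w)=\rho(u,w).
\]
A triple is {\em collinear} if one of its points is between the other two. The {\em line} $\ol{uv}$ {\em induced} by two distinct points is the subset of $X$ formed by $u$, $v$ and the points that complete them to a collinear triple. It is {\em universal} if it equals $X$. Chen and Chv\'atal~\cite{CC} proposed the following.

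\begin{center}
{\em A metric space with $n\geq 2$ points and no universal line\\ has at least $n$ distinct lines.}
\end{center}

Chv\'atal's survey~\cite{Survey} describes the history of this conjecture and many special cases. For general metric spaces, Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS} found $\Omega(\sqrt n)$ lines, and Huang~\cite{Huang} raised this to $\Omega(n^{2/3})$.

Our subject is the plane with the $L_1$ metric, in which the distance between $(x_1,y_1)$ and $(x_2,y_2)$ is $|x_1-x_2|+|y_1-y_2|$. Kantor and Patk\'os~\cite{KP} proved the conjecture for sets in which no two points have a coordinate in common, and obtained $n/37$ lines for arbitrary sets. Kantor~\cite{Kantor} improved the latter bound to $\lceil n/2\rceil$, and we know of no later improvement. We obtain the conjectured bound for arbitrary sets, together with the case of equality.

\begin{theorem}\label{main}
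Suppose that a set $X$ of $n\geq 2$ points in the plane with the $L_1$ metric has no universal line. Then $X$ induces at least $n$ lines. It induces exactly $n$ lines if and only if its lines form a near-pencil.
\end{theorem}

Near-pencils exist for every $n\geq 3$, as noted in~\cite{KP}: take $(0,0)$ and the points $(i,n-i)$ for $1\leq i\leq n-1$. The bound $n+1$ for all other sets is tight as well. For $n\geq5$, it is attained by $(0,0)$, $(n-2,2)$, $(n-1,1)$ and the points $(i,i+2)$ for $1\leq i\leq n-3$.

Here is the plan of the proof. In~\cite{Kantor}, one pair of points is selected for each line, and the factor $1/2$ comes from counting degrees in the resulting graph. We go in the opposite direction and select a line for each point. A point $v$ has two candidates, which join it to the leftmost point forming a decreasing pair with $v$ and to the leftmost point forming an increasing pair with $v$. The points immediately to the left of $v$ tell us which candidate to take. Two points can select the same line only because of shared coordinates, and then a vertical or horizontal pair supplies a replacement. This gives $n+1$ lines, unless some point lacks one of its candidates. If there is such a point, we count the lines through it and add lines that separate the points it fails to distinguish. This again gives $n+1$ lines, except when the point is in a corner of the configuration. The near-pencils arise in that last case.

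From now on, $X$ is a set as in Theorem~\ref{main}, and ``point'' means a point of $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strips and frames, red and blue lines}\label{sec:def}

The coordinates of a point $v$ are $x(v)$ and $y(v)$, and we call $y(v)$ its {\em height}. The words left, right, higher and lower are meant strictly. We write $u\leq v$ if $x(u)\leq x(v)$ and $y(u)\leq y(v)$. A {\em column} is a maximal set of points with the same $x$-coordinate. The columns are $C_1,C_2,\dots$ from left to right.

Let $Q_1(v),Q_2(v),Q_3(v),Q_4(v)$ be the sets of points in the open quadrants to the upper right, upper left, lower left and lower right of $v$, respectively. Put
\[
I(v)=Q_1(v)\cup Q_3(v),\qquad D(v)=Q_2(v)\cup Q_4(v).
\]
A pair $\{u,v\}$ is {\em increasing} if $u\in I(v)$ and {\em decreasing} if $u\in D(v)$. Any other pair is {\em vertical} or {\em horizontal}. We call $v$ a {\em cut point} if $I(v)$ or $D(v)$ is empty.

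The {\em strip} $S(a,b)$ of a vertical pair is the set of points outside its column whose height is strictly between $y(a)$ and $y(b)$. The column splits the strip into a {\em left part} and a {\em right part}. The strip of a horizontal pair is defined by exchanging the coordinates. In both cases, if $a\leq b$, then
\begin{equation}\label{eq:strip}
S(a,b)=\bigl(D(a)\cap Q_3(b)\bigr)\cup\bigl(Q_1(a)\cap D(b)\bigr).
\end{equation}

A triple is collinear exactly when it can be ordered so that both coordinates are weakly monotone. This gives the description of lines from~\cite{KP}, which we use constantly in the following form:
\begin{equation}\label{eq:lines}
X\setminus\ol{ab}=
\begin{cases}
D(a)\cup D(b)&\text{if $\{a,b\}$ is increasing,}\\
I(a)\cup I(b)&\text{if $\{a,b\}$ is decreasing,}\\
S(a,b)&\text{if $\{a,b\}$ is vertical or horizontal.}
\end{cases}
\end{equation}
Lines are preserved by reflections in the axes and by exchanging the coordinates.

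Part (c) of the next lemma comes from~\cite[Section~4]{KP}.

\begin{lemma}\label{basic}
The following statements hold, and so do their versions with the coordinates exchanged.
\begin{enumerate}[(a)]
\item Every strip is nonempty. In particular, two points in neighboring columns never have the same height.
\item If $u\neq v$ and $D(u)=D(v)$, then $\{u,v\}$ is increasing and $D(u)\neq\emptyset$. If $u\neq v$ and $I(u)=I(v)$, then $\{u,v\}$ is decreasing.
\item Two vertical pairs that induce the same line have the same two heights.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A pair with an empty strip would induce a universal line.

(b) Let $D(u)=D(v)$. The pair is not decreasing, because $v\notin D(v)$. It is not vertical or horizontal, because by~\eqref{eq:strip} a point of its strip would be in exactly one of $D(u)$ and $D(v)$. So it is increasing, and $D(u)=X\setminus\ol{uv}\neq\emptyset$. The second statement follows by reflection.

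(c) The pairs have the same nonempty strip, so their open intervals of heights intersect. Suppose that these intervals differ. If the pairs are in different columns, then a point of one pair lies in the strip of the other, which is impossible. If they are in the same column, then some two consecutive points of the column span an open interval contained in one of the two intervals and disjoint from the other. A point in the strip of these consecutive points lies on just one of the two lines, a contradiction.
\end{proof}

Kantor~\cite[Section~6]{Kantor} determined when an increasing and a decreasing pair induce the same line. Her description is part (a) below. Part (b) will provide the replacement lines.

\begin{lemma}\label{frame}
Suppose that an increasing pair $\{a,b\}$ and a decreasing pair $\{c,d\}$ induce the same line $L$, where $x(a)<x(b)$ and $x(c)<x(d)$.
\begin{enumerate}[(a)]
\item We have $c=(x(a),y(b))$ and $d=(x(b),y(a))$. Every point $w\notin\{a,b,c,d\}$ satisfies $x(a)<x(w)<x(b)$ or $y(a)<y(w)<y(b)$, and $L$ is the set of points in the closed rectangle with corners $a,b,c,d$.
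\item Neither $\ol{ac}$ nor $\ol{ad}$ is induced by an increasing or a decreasing pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every point $w\notin I(a)\cup I(b)$ satisfies
\begin{equation}\label{eq:outward}
\bigl(x(w)\leq x(a),\ y(w)\geq y(b)\bigr)\quad\text{or}\quad
\bigl(x(w)\geq x(b),\ y(w)\leq y(a)\bigr).
\end{equation}
This applies to $c$ and $d$, since $a,b\in\ol{cd}$. As $c,d\notin D(a)\cup D(b)$, they are the two stated corners. A point $w\leq a$ other than $a$ would lie on $\ol{ab}$ and in $Q_3(c)\cup Q_3(d)$, so there is no such point. By symmetry, each of the four closed quadrants facing away from the rectangle contains only its corner. The rest of (a) follows.

(b) If the line of a decreasing pair contains $a$ and $b$, then both points of the pair satisfy~\eqref{eq:outward}, so the pair is $\{c,d\}$. Likewise, $\{a,b\}$ is the only increasing pair whose line contains $c$ and $d$. The line $\ol{ac}$ contains all four corners, so it is enough to show that $\ol{ac}\neq L$. Take a point $w$ in the column that follows the column of $a$. By Lemma~\ref{basic}(a), we have $x(w)<x(b)$ and $y(w)\notin\{y(a),y(b)\}$. If $w$ is inside the rectangle, then $w\in L\setminus\ol{ac}$, and otherwise $w\in\ol{ac}\setminus L$. For $\ol{ad}$, exchange the coordinates.
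\end{proof}

We call such a quadruple $(a,b,c,d)$ a {\em frame}, and $L$ the {\em line of the frame}. By part (a), its corners are the leftmost and rightmost points at their heights. Hence a frame is determined by its two heights.

If $D(v)\neq\emptyset$, let $v^D$ be the lowest among the leftmost points of $D(v)$. If $I(v)\neq\emptyset$, let $v^I$ be the highest among the leftmost points of $I(v)$. With the colors used in~\cite{Kantor}, we call
\[
R(v)=\ol{v\,v^D}\qquad\text{and}\qquad B(v)=\ol{v\,v^I}
\]
the {\em red line} and the {\em blue line} of $v$. Reflection in a horizontal axis keeps the order of the columns, and it exchanges $I$ with $D$, $Q_2$ with $Q_3$, and $R$ with $B$. So each statement about red lines has a {\em mirror version} about blue lines. The whole proof rests on the following property.

\begin{lemma}\label{key}
If $u\neq v$ and $R(u)=R(v)$, then $\{u,v\}$ is not increasing, and $D(u)\cap Q_3(v)=\emptyset$.
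\end{lemma}

\begin{proof}
Since $v\in R(u)$, we have $v\notin I(u)$. Suppose that $w\in D(u)\cap Q_3(v)$. Then $w\notin R(v)=R(u)$ and $w\notin I(u)$, so $w\in I(u^D)$. By the choice of $u^D$ we have $x(u^D)\leq x(w)$, and therefore $u^D\in Q_3(w)\subseteq Q_3(v)$. This gives $u^D\in R(u)\setminus R(v)$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Each point outside the first column gets a line}\label{sec:sweep}

In this section and the next, we need both $R(v)$ and $B(v)$ to exist for all $v\notin C_1$.

\assumption{{\em Assumption A.} No point outside $C_1$ is a cut point.}

A point $v\notin C_1$ is {\em red} if the preceding column has a point lower than $v$, and {\em blue} if the preceding column has a point higher than $v$. By Lemma~\ref{basic}(a), $v$ has at least one color. It may have both.

A vertical pair is {\em exposed} if its points are consecutive in their column, the left part of its strip is empty, and no column to its left has points at both of its heights. We then call its line exposed too. All consecutive pairs in $C_1$ are exposed. By Lemma~\ref{basic}(c), distinct exposed pairs induce distinct lines.

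A point $v\notin C_1$ is an {\em upper tip} if $Q_2(v)=\emptyset$ and $v$ is the higher point of an exposed pair. It is a {\em lower tip} if $Q_3(v)=\emptyset$ and $v$ is the lower point of an exposed pair. In either case we say that this pair {\em belongs} to $v$. Since $v$ has a color, it cannot be a tip of both kinds. Also, an exposed pair cannot belong to both of its points: by Lemma~\ref{basic}(a), the preceding column would then lie in its strip.

Finally, $v$ is {\em red-blocked} if the preceding column is not $C_1$ and contains a point $u$ higher than $v$ with $Q_2(u)=\emptyset$ and $R(u)=R(v)$. The mirror notion is {\em blue-blocked}. Note that a red-blocked point is blue, and a blue-blocked point is red.

\begin{lemma}\label{collision}
Let $u,v\notin C_1$ be distinct points with $x(u)\leq x(v)$ and $y(u)\geq y(v)$. If $v$ is red and $R(u)=R(v)$, then $u$ is an upper tip or $v$ is red-blocked.
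\end{lemma}

\begin{proof}
Let $w$ be a point lower than $v$ in the column preceding $v$. If $u$ were to the left of $w$, we would have $w\in D(u)\cap Q_3(v)$, contrary to Lemma~\ref{key}. So $u$ is in the column of $w$ or in the column of $v$. In the first case, $u$ is higher than $v$ by Lemma~\ref{basic}(a), and we put $s=w$. In the second case, the left part of $S(v,u)$ is $D(v)\cap Q_3(u)$, which is empty by Lemma~\ref{key}, and we take $s$ in the right part.

In both cases $x(s)\geq x(u)$, $y(s)<y(u)$ and $s\in I(v)$. If $Q_2(u)\neq\emptyset$, then $u^D\in Q_2(u)$, the triple $u^D,u,s$ is collinear, and $s\in R(u)\setminus R(v)$. Hence $Q_2(u)=\emptyset$. In the first case, this shows that $v$ is red-blocked.

In the second case, let $a$ be the point immediately below $u$ in its column. We show that $\{a,u\}$ is exposed. The left part of its strip is empty, since $S(a,u)\subseteq S(v,u)$. Suppose that a column to its left has points $a'$ and $u'$ at the heights of $a$ and $u$. As $a'\notin S(v,u)$, we have $a=v$. Since $u'\in Q_2(v)$, we get $v^D\in Q_2(v)$ and $x(v^D)\leq x(a')$. Thus $v^D,a',v$ is a collinear triple and $a'\in R(v)$. But $a'\in Q_3(u)$, so $a'\notin R(u)$, a contradiction.
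\end{proof}

We now assign a line $\varphi(v)$ to each $v\notin C_1$, using the first rule that applies.
\begin{enumerate}[1.]
\item If $v$ is a tip, $\varphi(v)$ is the line of the exposed pair that belongs to $v$.
\item If $v$ is red and not red-blocked, $\varphi(v)=R(v)$.
\item If $v$ is blue and not blue-blocked, $\varphi(v)=B(v)$.
\item Otherwise we call $v$ {\em exceptional}, and $\varphi(v)$ is the line $\ol{pv}$ of the next lemma.
\end{enumerate}

\begin{lemma}\label{exceptional}
If $v$ is exceptional, then $C_1$ consists of a single point $p$, the point $v$ lies in $C_3$ at the height of $p$, and $C_2$ has points both higher and lower than $p$. In particular, there is at most one exceptional point, and $\ol{pv}=X\setminus C_2$.
\end{lemma}

\begin{proof}
The point $v$ has a color and is blocked in that color. So it also has the other color, and is blocked in that one too. Let $C_j$ be the preceding column. Then $j\geq2$, and there are $u,l\in C_j$ with
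\[
y(l)<y(v)<y(u),\quad Q_2(u)=Q_3(l)=\emptyset,\quad R(u)=R(v),\quad B(l)=B(v).
\]
Take $w\in C_{j-1}$. By Lemma~\ref{basic}(a), $y(l)<y(w)<y(u)$. Lemma~\ref{key} and its mirror version show that $D(v)\cap Q_3(u)$ and $I(v)\cap Q_2(l)$ are empty, so $y(w)=y(v)$.

Suppose that some point to the left of $C_j$ is higher than $v$. Then $v^D\in Q_2(v)$ and $x(v^D)\leq x(w)$, so $w\in R(v)=R(u)$. This contradicts $w\in Q_3(u)$. By the mirror argument, no point to the left of $C_j$ is lower than $v$. So all these points are at the height of $v$, and Lemma~\ref{basic}(a) forces $j=2$ and $C_1=\{w\}$. The same lemma gives $S(w,v)=C_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The assigned lines are distinct, except for frames}\label{sec:distinct}

\begin{lemma}\label{distinct}
Suppose that Assumption A holds.
\begin{enumerate}[(a)]
\item Distinct points treated by the same rule receive distinct lines.
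\item A line assigned by rule 2 or 3 is not exposed.
\item If $v$ is exceptional and $C_1=\{p\}$, then $\ol{pv}$ is not induced by a vertical pair. It differs from $R(p)$, from $B(p)$, and from all lines assigned by rules 2 and 3.
\end{enumerate}
Consequently, if two points receive the same line, then one is treated by rule 2, the other by rule 3, and the line is the line of a frame.
\end{lemma}

\begin{proof}
In all three parts, the claims about blue lines follow by mirroring.

(a) Distinct tips have distinct exposed pairs, which settles rule 1. Rule 4 applies at most once. Suppose that $u\neq v$ are treated by rule 2 and $R(u)=R(v)$. The pair is not increasing, so we may assume that $x(u)\leq x(v)$ and $y(u)\geq y(v)$. By Lemma~\ref{collision}, $u$ is a tip or $v$ is red-blocked, and both are excluded.

(b) Suppose that $v$ is red and $R(v)=\ol{ab}$, where $\{a,b\}$ is exposed and $a$ is its lower point. Take $w\in Q_3(v)$. This point is not on $R(v)$, so it is in $S(a,b)$, necessarily in the right part. Then $a\in Q_3(w)\subseteq Q_3(v)$, so $a\notin R(v)$, a contradiction.

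(c) Recall that $\ol{pv}=X\setminus C_2$. If the strip of a vertical pair contains $C_2$, then the common height of $p$ and $v$ is strictly between the heights of the pair. The strip therefore contains $p$ or $v$, and the pair does not induce $\ol{pv}$. Next, $p^D\in C_2$, so $R(p)\neq\ol{pv}$.

Suppose that $t$ is red and $R(t)=\ol{pv}$. The column preceding $t$ contains a point outside $R(t)$, so $t\in C_3$. We have $t\neq v$, since $v^D\in C_2$, and $t$ is not higher than $v$, since $p\in R(t)$. So $t$ is lower than $v$, and $t^D=p$. Take $s\in S(t,v)$. If $s$ is in the left part, then $s\in C_2$ and $s$ is between $p$ and $t$, so $s\in R(t)\setminus\ol{pv}$. If $s$ is in the right part, then $s\in Q_1(t)$, so $s\in\ol{pv}\setminus R(t)$. Either way we have a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Without cut points, there is a line to spare}\label{sec:nocut}

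\begin{lemma}\label{nocut}
If $X$ has no cut point, then it induces at least $n+1$ lines.
\end{lemma}

\begin{proof}
Let $k=|C_1|$, and let $p$ and $q$ be the lowest and the highest point of $C_1$ (possibly $p=q$). Consider the following list with $n+1$ entries:
\begin{itemize}
\item the $n-k$ lines $\varphi(v)$ for $v\notin C_1$,
\item the $k-1$ exposed lines induced by consecutive points of $C_1$,
\item the lines $R(p)$ and $B(q)$.
\end{itemize}
Call an entry red if it is $R(p)$ or comes from rule 2, and blue if it is $B(q)$ or comes from rule 3.

We first compare $R(p)$ with the other entries. Suppose that $R(p)=R(v)$ for a red point $v$. Then $v\notin I(p)$, so $y(v)\leq y(p)$. A point of $Q_3(v)$ is lower than $p$, hence outside $C_1$, and so it lies in $D(p)$. This contradicts Lemma~\ref{key}. Now suppose that a vertical pair induces $R(p)$. Since $q$ is not a cut point, there is a point $s\in Q_1(q)\subseteq Q_1(p)$, and $s$ must be in the strip of the pair. The higher point of the pair is then higher than $q$. So it lies in $Q_1(p)$ and is not on $R(p)$, again a contradiction. The mirror statements hold for $B(q)$.

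Together with Lemma~\ref{distinct}, this shows that two entries can be equal only if one is red and the other is blue. So each repeated line occurs exactly twice and is the line of a frame $(a,b,c,d)$, labeled as in Lemma~\ref{frame}. Replace one of its two occurrences by $\ol{ac}$ if the pair $\{a,c\}$ is not exposed, and by $\ol{ad}$ if it is. By Lemma~\ref{frame}(b), the new entries differ from all red and blue entries. It remains to compare them with the exposed lines, with the line of the exceptional point, and with each other.

Suppose that $\{a,c\}$ is not exposed. Any other vertical pair with the same heights lies to its right, and so is not exposed either. By Lemma~\ref{basic}(c), the line $\ol{ac}$ is not exposed, and different frames give different lines $\ol{ac}$. By Lemma~\ref{distinct}(c), $\ol{ac}$ is not the line of an exceptional point.

Suppose that $\{a,c\}$ is exposed. By Lemma~\ref{frame}(a), any point to the left of $a$ would be in $S(a,c)$, so $a,c\in C_1$. The same lemma now gives $a=p$ and $c=q$. Hence there is only one such frame, and as $k\geq2$, there is no exceptional point. We finish by showing that no vertical pair induces $\ol{ad}$. Since $a$ is not a cut point, there is a point $s\in Q_4(a)$. By Lemma~\ref{frame}(a), all points lower than $a$ are in $S(a,d)$. A vertical pair inducing $\ol{ad}$ would have $s$ in its strip, so its lower point would be lower than $a$ and would not be on $\ol{ad}$. This is impossible.

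The modified list therefore consists of $n+1$ distinct lines.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{What if there is a cut point?}\label{sec:cut}

After a translation and reflections in the axes, any set with a cut point satisfies the following.

\assumption{{\em Assumption B.} The origin $p$ belongs to $X$ and $D(p)=\emptyset$. Thus $X\setminus\{p\}$ splits into $X^+=\{v\neq p: p\leq v\}$ and $X^-=\{v\neq p: v\leq p\}$. The set $X^+$ is nonempty.}

Write $X^+=G\cup V\cup H$, where $G=Q_1(p)$, and $V$ and $H$ are the sets of points on the positive $y$-axis and the positive $x$-axis. By Lemma~\ref{basic}(b), $D(v)\neq\emptyset$ for all $v\neq p$, so all these points have red lines. For $v\in X^+$, put $K(v)=X\setminus\ol{pv}$. By~\eqref{eq:lines},
\[
K(v)=
\begin{cases}
D(v)&\text{if } v\in G,\\
\{w\in G: y(w)<y(v)\}&\text{if } v\in V,\\
\{w\in G: x(w)<x(v)\}&\text{if } v\in H.
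\end{cases}
\]
In all cases $\emptyset\neq K(v)\subseteq D(v)\subseteq X^+$. It follows that $G\neq\emptyset$. Let $m_1$ be the lowest among the leftmost points of $G$, and $m_2$ the leftmost among the lowest points of $G$. Both are minimal in $(G,\leq)$.

Call $u,v\in X^+$ {\em equivalent} if $\ol{pu}=\ol{pv}$. A point $v\in G$ is a {\em follower} if it is equivalent to a point $v'\in X^+\cap Q_3(v)$. In that case
\begin{equation}\label{eq:follower}
D(v)=K(v')\subseteq D(v').
\end{equation}
A {\em matched pair} consists of two equivalent points, one in $V$ and one in $H$.

\begin{lemma}\label{classes}
Suppose that Assumption B holds.
\begin{enumerate}[(a)]
\item Removing the followers from an equivalence class leaves a single point or a matched pair.
\item At least one of $m_1,m_2$ is not a follower. If $V$ and $H$ are both nonempty, then neither is a follower.
\end{enumerate}
\end{lemma}

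\begin{proof}
(a) By Lemma~\ref{basic}(b), two equivalent points of $G$ form an increasing pair. So in a class contained in $G$, all points but the lowest are followers. By Lemma~\ref{basic}(c), a class has at most one point in $V$ and at most one in $H$. By the symmetry between the coordinates, it remains to prove that $u\in Q_3(v)$ whenever $u\in V$ is equivalent to $v\in G$.

Since $v\notin K(u)$, we have $y(v)\geq y(u)$. Suppose that equality holds, and take $w$ in the column that follows the column of $p$. By Lemma~\ref{basic}(a), we have $w\in G$, $x(w)<x(v)$ and $y(w)\neq y(u)$. If $w$ is lower than $u$, then $w\in K(u)\setminus K(v)$. If it is higher, then $w\in K(v)\setminus K(u)$. Both are impossible.

(b) For each $e\in H$ the set $K(e)$ is nonempty, so $m_1$ is to the left of $e$. Thus $H\subseteq D(m_1)$. If $m_1$ is equivalent to some $v'\in X^+\cap Q_3(m_1)$, then $v'$ is in neither $G$ nor $H$. So $v'\in V$, and $H\subseteq D(m_1)=K(v')\subseteq G$. Hence $m_1$ can be a follower only if $V\neq\emptyset$ and $H=\emptyset$. Symmetrically, $m_2$ can be a follower only if $H\neq\emptyset$ and $V=\emptyset$.
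\end{proof}

As in~\cite[Section~2]{KP}, we separate the points of an increasing sequence by lines of decreasing pairs. The next lemma shows that the red lines do this for all classes at once.

\begin{lemma}\label{followers}
Suppose that Assumption B holds. If $v$ is a follower, $u\in G\setminus\{v\}$ and $R(u)=R(v)$, then $v\leq u$.
\end{lemma}

\begin{proof}
Take $v'\in Q_3(v)$ as in~\eqref{eq:follower}. By Lemma~\ref{key}, the pair $\{u,v\}$ is not increasing and $v'\notin D(u)$. So $u\notin D(v')$, and by~\eqref{eq:follower} the pair is not decreasing either. Thus it is vertical or horizontal.

Suppose that $u\leq v$, and take $w\in S(u,v)$. By~\eqref{eq:strip} and Lemma~\ref{key}, we have $w\in Q_1(u)\cap D(v)$, so $w\in D(v')$. If the pair is vertical, then $x(v')<x(u)<x(w)$, and hence $y(v')>y(w)>y(u)$. If it is horizontal, then $y(v')<y(u)<y(w)$, and hence $x(v')>x(w)>x(u)$. In both cases $v'\in D(u)$, a contradiction.
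\end{proof}

\begin{lemma}\label{oneside}
Suppose that Assumption B holds, and that $m\in\{m_1,m_2\}$ is not a follower. Then the following are $|X^+|+1$ distinct lines:
\begin{enumerate}[(i)]
\item the line $\ol{pv}$ for one point $v$ of each equivalence class,
\item the line $\ol{ge}$ for each matched pair $\{g,e\}$,
\item the line $R(v)$ for each follower $v$,
\item the line $R(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{classes}(a), the list has $|X^+|+1$ entries. The lines in (i) and (ii) contain $p$, and those in (iii) and (iv) do not. The latter are distinct by Lemma~\ref{followers} and the minimality of $m$. The lines in (i) are distinct by definition.

Let $g\in V$ and $e\in H$ be matched. The points of $K(g)=K(e)$ are between $g$ and $e$, so they lie on $\ol{ge}$. If $v\in V$, then $K(v)$ and $K(g)$ are nested and nonempty, so $\ol{pv}$ misses a point of $\ol{ge}$. The same holds for $v\in H$. If $v\in G$ and $\ol{pv}=\ol{ge}$, then $(p,v,g,e)$ is a frame. Its line is not universal, so some point lies outside its rectangle. By Lemma~\ref{frame}(a), this point is in exactly one of $K(g)$ and $K(e)$, a contradiction. So $\ol{ge}$ does not occur in (i).

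Finally, let $\{g',e'\}$ be another matched pair, with $g'\in V$ higher than $g$. A point of $S(g,g')$ lies in $Q_1(g)\cap K(g')$, and hence in $\ol{g'e'}\setminus\ol{ge}$.
\end{proof}

\begin{lemma}\label{cut}
Suppose that Assumption B holds. If $X^-\neq\emptyset$, or if $V$ and $H$ are both nonempty, then $X$ induces at least $n+1$ lines.
\end{lemma}

\begin{proof}
Suppose first that $X^-\neq\emptyset$. All lines of Lemma~\ref{oneside} meet $X^+$, and those in (i) contain $X^-\cup\{p\}$. Each of the others is induced by a decreasing pair $\{c,d\}\subseteq X^+$. It is disjoint from $X^-$, because $X^-\subseteq Q_3(c)\cup Q_3(d)$. After a rotation by $180$ degrees, the lemma gives $|X^-|+1$ lines with the roles of $X^+$ and $X^-$ exchanged. A line in both families would meet $X^+$ and $X^-$. It would thus be of type (i) in both, and so be universal. Hence the families are disjoint, and we have $|X^+|+|X^-|+2=n+1$ lines.

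Now let $X^-=\emptyset$ and $V,H\neq\emptyset$. Lemma~\ref{oneside} gives $n$ lines, and we need one more. Let $g\in V$ and $e\in H$ be the points of these sets closest to $p$. Since $\ol{ge}$ is not universal, $Q_1(g)$ or $Q_1(e)$ is nonempty. Exchanging the coordinates at the outset if necessary, we may assume that there is a point $u\in Q_1(g)$. By Lemma~\ref{basic}(a), $C_2\subseteq G$. So $m_1\in C_2$, and $y(m_1)\neq y(g)$.

If $m_1$ is higher than $g$, then $g\notin R(m_1)$. The point $m_2$ is lower than $g$, as $K(g)\neq\emptyset$. Therefore $m_2^D=g$, and $R(m_2)\neq R(m_1)$. By Lemma~\ref{classes}(b), either of these two lines can serve as (iv), so both differ from the lines in (i)--(iii).

If $m_1$ is lower than $g$, then $\ol{gu}$ contains $p$ and $g$ but misses $e$ and $m_1$. The lines in (iii) and (iv) miss $p$. The lines in (ii) contain $e$, and so does $\ol{pv}$ for $v\in V\cup H$. If $v\in G$ and $g\in\ol{pv}$, then $y(v)\geq y(g)$, so $m_1\leq v$ and $m_1\in\ol{pv}$. Hence $\ol{gu}$ is a new line.
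\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A point in the corner: the near-pencils appear}\label{sec:corner}

Call a set {\em increasing} or {\em decreasing} if all its pairs are of that type. A one-point set is both.

\begin{lemma}\label{twins}
Let $Z\subseteq X$ be nonempty. Let $\alpha$ be the number of distinct sets $D(v)$, and $\beta$ the number of distinct sets $I(v)$, for $v\in Z$. Then $\alpha+\beta\geq|Z|+1$. If equality holds, then $Z$ is increasing or decreasing.
\end{lemma}

\begin{proof}
Partition $Z$ once according to $D(v)$ and once according to $I(v)$. By Lemma~\ref{basic}(b), the parts of the first partition are increasing and those of the second are decreasing. Suppose that $D(v')=D(v)$ and $I(v'')=I(v)$ with $v',v''\neq v$. Then $v''\in D(v)=D(v')$ and $v'\in I(v)=I(v'')$, which is absurd. So the parts with at least two points, taken from both partitions, are pairwise disjoint. If there are $t$ of them and they cover $s$ points, then $\alpha+\beta=2|Z|-s+t$. This is at least $|Z|+1$, with equality only if $|Z|=1$, or $t=1$ and $s=|Z|$.
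\end{proof}

\begin{lemma}\label{corner}
Suppose that $X=\{p\}\cup Q_1(p)$. Then $X$ induces at least $n$ lines. If there are exactly $n$, they form a near-pencil.
\end{lemma}

\begin{proof}
For $v\neq p$ we have $p\in I(v)$, and $D(v)\neq\emptyset$ by Lemma~\ref{basic}(b). So Assumption A holds, with $C_1=\{p\}$. No other point shares a coordinate with $p$. Hence there is no exceptional point. There is no frame either, since its lower left corner would have to be $p$. By Lemma~\ref{distinct}, the map $\varphi$ gives $n-1$ distinct lines. Call every other line {\em unassigned}. Note that all tips are upper tips, that the lines from rule 2 miss $p$, and that the lines from rule 3 have the form $\ol{pv}$ with $Q_2(v)\neq\emptyset$.

Call a point $u$ a {\em record} if $Q_2(u)=\emptyset$; in particular, $p$ is a record. We claim:
\begin{itemize}
\item[$(*)$] A line induced by two records is unassigned or is the line of a tip.
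\end{itemize}
Indeed, two records $u,u'$ do not form a decreasing pair. By~\eqref{eq:strip} and~\eqref{eq:lines}, all points outside $\ol{uu'}$ lie in $Q_4(u)\cup Q_4(u')$. So $p\in\ol{uu'}$, which excludes rule 2. Suppose that $\ol{uu'}=\ol{pv}$ and $w\in Q_2(v)$. Then $w$ is outside this line, say $w\in Q_4(u)$. It follows that $u\in Q_2(v)$, so $u\notin\ol{pv}$. This contradiction excludes rule 3 and proves $(*)$.

Let $m$ be the lowest point of $C_2$. It is a record, and the nonempty set $Z=D(m)$ consists of all points other than $p$ that are lower than $m$. Put $T=X\setminus(Z\cup\{p\})$. A lowest point of $Z$ is in the strip of no vertical pair, so it lies on the line of every tip. By $(*)$, a line that is induced by two records and is disjoint from $Z$ is unassigned. One such line is $\ol{pm}=T\cup\{p\}$, so there are at least $n$ lines.

Suppose from now on that there are exactly $n$. Then $\ol{pm}$ is the only unassigned line. We draw three conclusions.

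\begin{itemize}
\item {\em The column $C_2$ contains only $m$.} Another point $u\in C_2$ would be a record, and $\ol{pu}$ would be disjoint from $Z$, hence unassigned. But $\ol{pu}$ also misses the points of $S(m,u)\subseteq T$, so it is not $\ol{pm}$.

\item {\em Every point of $T$ is a record.} Otherwise take $v\in T$ with $Q_2(v)\neq\emptyset$, and let $u$ be a leftmost point of $Q_2(v)$. Then $u$ is a record, and $u\in Q_1(m)$ since $C_2=\{m\}$. The line $\ol{mu}$ is disjoint from $Z$ and misses $v$, so it is a second unassigned line.

\item {\em There are no tips.} Let $b$ be a tip, with exposed pair $\{a,b\}$. No point of $Z$ is a record and $C_2=\{m\}$, so $b$ lies in $T$ to the right of $m$. Suppose that $b$ is higher than $m$. As $m\notin S(a,b)$, we have $y(a)\geq y(m)$. A point of $S(a,b)$ then lies in $T\cap Q_4(b)$ and is not a record, which is impossible. So all tips are at the height of $m$.

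Let $u$ be the leftmost tip. The strip $S(m,u)$ lies to the left of $u$, while the strips of the pairs belonging to tips lie to the right of $u$. By $(*)$, the line $\ol{mu}$ is unassigned. It contains the nonempty set $D(u)=Q_4(u)\subseteq Z$, so it differs from $\ol{pm}$, a contradiction.
\end{itemize}

Now $(*)$ gives $\ol{pu}=\ol{pm}$, that is, $D(u)=Z$, for all $u\in T$. By Lemma~\ref{basic}(b), $T$ is increasing. Define $\alpha$ and $\beta$ for $Z$ as in Lemma~\ref{twins}. The pairs containing $p$ induce $1+\alpha$ lines. For $u\in T$ and $v\in Z$ we have
\[
X\setminus\ol{uv}=(T\setminus\{u\})\cup I(v),\qquad p\in I(v)\subseteq Z\cup\{p\},
\]
so these pairs induce $|T|\beta$ further lines. Therefore
\[
n\geq 1+(\alpha+\beta)+(|T|-1)\beta\geq 1+(|Z|+1)+(|T|-1)=n.
\]
Equality holds throughout. So we have counted all the lines, the set $Z$ is increasing or decreasing, and $|T|=1$ or $\beta=1$.

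Suppose that $|T|\geq2$ and $|Z|\geq2$. Then $\beta=1$, so $Z$ is decreasing. Two points of $Z$ induce a line that misses $p$ and contains all of $T$, and we have not counted such a line. Hence $|T|=1$ or $|Z|=1$.

If $|Z|=1$, let $z$ be the point of $Z$. Otherwise $T=\{m\}$, and we let $z=m$ if $Z$ is increasing and $z=p$ if $Z$ is decreasing. In each case,~\eqref{eq:lines} shows that a triple is collinear exactly when it avoids $z$. So the lines form a near-pencil.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collecting the cases---there are $n$ lines}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A near-pencil has exactly $n$ lines. So it is enough to show that $X$ induces at least $n+1$ lines or its lines form a near-pencil.

If there is no cut point, Lemma~\ref{nocut} applies. Otherwise we may suppose that Assumption B holds. By Lemma~\ref{cut}, we may also suppose that $X^-=\emptyset$ and that one of $V,H$ is empty.

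Move $p$ from $(0,0)$ to $(-1,-1)$. We check that the collinear triples stay the same. Let $u,v\in X^+$ be distinct. If $\{u,v\}$ is not decreasing, then $p\leq u\leq v$ or $p\leq v\leq u$, so $\{p,u,v\}$ is collinear both before and after the move. If $\{u,v\}$ is decreasing, then its points are not on the same axis, so one of them is in $G$. Hence $p\notin\ol{uv}$ both before and after the move.

The new set therefore has the same lines as $X$, and in particular none of them is universal. It satisfies the hypothesis of Lemma~\ref{corner}, which completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The plane with the $L_\infty$ metric}

The $L_\infty$ distance between $(x_1,y_1)$ and $(x_2,y_2)$ is $\max\{|x_1-x_2|,|y_1-y_2|\}$. As in~\cite{KP,Kantor}, a change of coordinates transfers our result to this metric. The identity $|x+y|+|x-y|=2\max\{|x|,|y|\}$ shows that
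\[
(x,y)\mapsto\Bigl(\frac{x+y}{2},\frac{x-y}{2}\Bigr)
\]
is an isometry from the $L_\infty$ plane onto the $L_1$ plane. Theorem~\ref{main} thus gives the following.

\begin{theorem}
Suppose that a set $X$ of $n\geq2$ points in the plane with the $L_\infty$ metric has no universal line. Then $X$ induces at least $n$ lines, with equality if and only if its lines form a near-pencil.
\end{theorem}

\end{document}
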